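\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Polytopal approximation of skeletons of convex bodies in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{{\rm d}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
The total volume of the $r$-dimensional faces of a convex polytope in $\Rn$ is a lower semicontinuous function of the polytope. It has two natural extensions to general convex bodies: the Hausdorff measure of the $r$-skeleton, and the lower limit over approximating polytopes. The question whether the two agree goes back to work of Eggleston, Gr\"unbaum and Klee from 1964. Burton proved that the first never exceeds the second, and the case $r=n-2$ is due to Larman. We prove equality for $r=n-3$, for all convex bodies in every dimension $n\ge 4$. This settles the question completely in dimension four. If the skeleton has finite measure, the approximating polytopes can be bounded by hyperplanes of facets of the body, and their skeletons converge in measure to that of the body. For $1\le r\le n-4$ we obtain the same conclusion under a summability condition on the facets; without such a condition, these cases remain open. The polytopes are found by a weighted random choice of facets.

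\medskip

{\em Key words and phrases:} Convex body; skeleton; Hausdorff measure; approximation by polytopes; Crofton formula; random sampling

\medskip

{\em Mathematics subject classification:} 52A20, 52A27, 52A22
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with extending an elementary functional of convex polytopes, the total volume of the $r$-dimensional faces, to general convex bodies. For $r=1$ this is the total edge length. We first recall how the problem arose.

Let $\eta_r(P)$ be the sum of the $r$-dimensional volumes of the $r$-faces of a polytope $P\subset\Rn$. For $r=n$ and $r=n-1$ one obtains volume and surface area, which extend continuously to all convex bodies. For $r\le n-2$ the functional is not continuous in the Hausdorff metric, but Eggleston, Gr\"unbaum and Klee \cite{EGK64} showed that it is lower semicontinuous. One can therefore extend it to a convex body $K$ by
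$$ \zeta_r(K):=\liminf_{P\to K}\eta_r(P),$$
where $P$ runs through polytopes. A second extension uses only the boundary structure of $K$. The {\em $r$-skeleton} $\ext_rK$ is the union of all faces of $K$ of dimension at most $r$, and one puts
$$ \eta_r(K):=\Ha^r(\ext_rK),$$
where $\Ha^r$ is the $r$-dimensional Hausdorff measure. The question, which goes back to \cite{EGK64}, is whether
\begin{equation}\label{1.1}
\zeta_r(K)=\eta_r(K)\quad\mbox{for every convex body }K\subset\Rn.
\end{equation}
For $r=0$ this follows from lower semicontinuity of the number of extreme points, so the cases of interest are $1\le r\le n-2$.

The size of skeletons was studied by Schneider \cite{Sch78} and by Firey and Schneider \cite{FS79}. Burton \cite{Bur79} proved that $\eta_r$ is lower semicontinuous on convex bodies, whence $\eta_r\le\zeta_r$. The case $r=n-2$ of (\ref{1.1}), and with it the case of dimension three, is due to Larman \cite{Lar80}. For the connection between skeletons and sections we refer to Burton \cite{Bur80} and to Dalla and Larman \cite{DL80}, and for a survey to \cite{Lar09}. We know of no earlier proof of (\ref{1.1}) for any pair with $1\le r\le n-3$.

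The inequality $\zeta_r\le\eta_r$ calls for a construction. A body with a skeleton of finite measure may have infinitely many faces. Passing to finitely many vertices or facets creates new $r$-faces, and closeness in the Hausdorff metric gives no bound for their total volume.

Our main result, Theorem \ref{Thm3.1} in Section \ref{sec3}, says that (\ref{1.1}) holds for $r=n-3$ in every dimension $n\ge4$. Thus the question has an affirmative answer for all $r$ in $\R^4$. The proof covers $r=n-2$ at the same time and does not use Larman's result. We do not settle (\ref{1.1}) for $1\le r\le n-4$. In that range, Theorem \ref{Thm3.2} gives equality for the bodies whose facets cover almost all of the boundary and satisfy a summability condition.

We keep each facet of $K$ with a probability that depends on its $r$th intrinsic volume, and we intersect the corresponding halfspaces. The retained facets grow in this process, and the main point is to bound their expected growth. The geometric estimate needed for this is proved in Section \ref{sec5}. In Section \ref{sec6} it is combined with a sampling argument from randomized linear programming, due to Clarkson \cite{Cla95} and to G\"artner and Welzl \cite{GW01}. Sections \ref{sec4} and \ref{sec7} pass from the skeleton to the facets and back, by means of sections with flats of dimension $n-r$.

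\section{Notation and Preliminaries}\label{sec2}

We work in $\Rn$, $n\ge 3$, with origin $o$, scalar product $\langle\cdot\,,\cdot\rangle$, norm $\|\cdot\|$ and unit ball $B^n$. A {\em convex body} is here a compact convex set with interior points. Convergence of compact convex sets refers to the Hausdorff metric; a decreasing sequence of nonempty compact convex sets converges to its intersection. We write $\pos M$ for the positive hull of $M$, and $M|L$ for its orthogonal projection to a subspace $L$. Standard facts on convex sets can be found in \cite{Sch14}.

Each point $x$ of a compact convex set $K$ lies in the relative interior of a unique face $F_x$ of $K$. Every ball in $K$ with centre $x$, of whatever dimension, is contained in $F_x$. Hence $\ext_rK$ consists of the points of $K$ which are not the centre of an $(r+1)$-dimensional ball in $K$. It is a $G_\delta$ set, and
\begin{equation}\label{2.1}
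K\cap\ext_rM\subset\ext_rK\quad\mbox{if }K\subset M.
\end{equation}
The set of extreme points of $K$ is $\ext_0K$. We use the following result of Burton \cite{Bur79}.

\begin{theorem}\label{Thm2.1}
If convex bodies $K_j$ converge to a convex body $K$, then $\eta_r(K)\le\liminf_{j\to\infty}\eta_r(K_j)$. In particular, $\eta_r\le\zeta_r$.
\end{theorem}

From now on,
$$ 1\le r\le n-2\qquad\mbox{and}\qquad k:=n-r.$$
Let $\nu$ be the invariant probability measure on the Grassmannian $G(n,k)$ of $k$-dimensional linear subspaces. The $r$th intrinsic volume of a compact convex set $M$ is given by Kubota's formula
\begin{equation}\label{2.2}
V_r(M)=\gamma\int_{G(n,k)}\Ha^r(M|L^\perp)\,\nu(\D L),
\end{equation}
where $\gamma>0$ depends only on $n$ and $r$. On nonempty sets, $V_r$ is continuous, increasing, invariant under isometries and homogeneous of degree $r$. It coincides with $\Ha^r$ on sets of dimension at most $r$. On the space $A(n,k)$ of $k$-flats we use the measure $\mu$ defined by
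$$ \int_{A(n,k)} f\,\D\mu=\gamma\int_{G(n,k)}\int_{L^\perp}f(L+y)\,\Ha^r(\D y)\,\nu(\D L).$$
With $[M]:=\{E\in A(n,k):E\cap M\not=\emptyset\}$, formula (\ref{2.2}) becomes Crofton's formula
\begin{equation}\label{2.3}
\mu([M])=V_r(M).
\end{equation}

A $k$-flat $E$ through the centre of an $(r+1)$-dimensional ball contains a diameter of that ball. Therefore,
\begin{equation}\label{2.4}
\ext_0(K\cap E)\subset E\cap\ext_rK.
\end{equation}
Let $P$ be a polytope. Almost every $E\in A(n,k)$ misses $\ext_{r-1}P$ and meets each $r$-face of $P$ in at most one point. Such a point is a vertex of $P\cap E$, and by (\ref{2.4}) all vertices arise in this way. If $M$ is compact and convex, we can apply (\ref{2.3}) to the intersections of $M$ with the $r$-faces of $P$ and add, to obtain
\begin{equation}\label{2.5}
\Ha^r(M\cap\ext_rP)=\int_{A(n,k)}\card\big(M\cap\ext_0(P\cap E)\big)\,\mu(\D E).
\end{equation}

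The upper bound theorem (McMullen \cite{McM70}) is needed only in the following form. If a polytope $Q$ is the intersection of a $k$-flat with $m$ closed halfspaces, then
\begin{equation}\label{2.6}
\card\ext_0Q\le c_k\,m^{\lfloor k/2\rfloor},
\end{equation}
where $c_k$ depends only on $k$. For $k\le 3$ this follows from Euler's relation, which also shows that a polytope of dimension two or three has at most twice as many facets as vertices.

Finally, let $S$ be a compact set whose affine hull has dimension $m\ge 1$, and let $\Delta$ be an $m$-simplex of maximal volume with vertices in $S$. By maximality, the barycentric coordinates of the points of $S$ with respect to $\Delta$ are at most one. This gives the well-known fact that
\begin{equation}\label{2.7}
\conv S\mbox{ is contained in a translate of }-m\Delta.
\end{equation}
We apply this to the projections in (\ref{2.2}). Each $r$-simplex in $M|L^\perp$ is the projection of an $r$-simplex in $M$, so that for $M\not=\emptyset$
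\begin{equation}\label{2.8}
V_r(M)\le\gamma\, r^r\max\big\{\Ha^r(\conv\{x_0,\dots,x_r\}):x_0,\dots,x_r\in M\big\}.
\end{equation}

\section{The Approximation Theorem}\label{sec3}

A {\em facet} of a convex body $K$ is a face of dimension $n-1$. The relative interiors of the facets are disjoint and open in $\bd K$, so there are at most countably many facets. We denote them by $F_i$, $i\in I$. Let $H_i$ be the affine hull of $F_i$, and let $H_i^-$ be the closed halfspace bounded by $H_i$ that contains $K$. For finite $J\subset I$ we put
$$ P_J:=\bigcap_{i\in J}H_i^-.$$
If $P_J$ is bounded, we call it a {\em facet polytope} of $K$. Its facets are the sets $P_J\cap H_i\supset F_i$, $i\in J$. We say that $K$ is {\em faceted} if
$$ \Ha^{n-1}\Big(\bd K\setminus\bigcup_{i\in I}F_i\Big)=0.$$

We can now state the main result. The symbol $\triangle$ denotes the symmetric difference.

\begin{theorem}\label{Thm3.1}
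Let $r\ge 1$ and $r\in\{n-3,n-2\}$. Then $\zeta_r(K)=\eta_r(K)$ for every convex body $K\subset\Rn$.

If $\eta_r(K)<\infty$, there is a decreasing sequence $(P_j)_{j\in\N}$ of facet polytopes of $K$, with intersection $K$, such that
\begin{equation}\label{3.1}
\lim_{j\to\infty}\Ha^r\big(\ext_rP_j\,\triangle\,\ext_rK\big)=0.
\end{equation}
\end{theorem}

It is deduced from a criterion which is valid in every codimension.

\begin{theorem}\label{Thm3.2}
Let $1\le r\le n-2$ and $q:=\lfloor (n-r)/2\rfloor$. Let $K\subset\Rn$ be a faceted convex body with
\begin{equation}\label{3.2}
\sum_{i\in I}V_r(F_i)^{1/q}<\infty.
\end{equation}
Then $\zeta_r(K)=\eta_r(K)<\infty$, and $(\ref{3.1})$ holds for a decreasing sequence of facet polytopes of $K$ with intersection $K$.
\end{theorem}

The link between the two theorems is the following.

\begin{proposition}\label{Prop1}
Let $1\le r\le n-2$, and let $K\subset\Rn$ be a convex body with $\eta_r(K)<\infty$.\\[1mm]
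$\rm (a)$ The body $K$ is faceted.\\[1mm]
$\rm (b)$ If $r\ge n-3$, then $\sum_{i\in I}V_r(F_i)\le 2\gamma\,\eta_r(K)$.
\end{proposition}

Theorem \ref{Thm3.1} follows at once. If $\eta_r(K)=\infty$, then $\zeta_r(K)=\infty$ by Theorem \ref{Thm2.1}. If $\eta_r(K)<\infty$, then Proposition \ref{Prop1} shows that the assumptions of Theorem \ref{Thm3.2} are satisfied, since $q=1$. We also see that, for $r$ as in Theorem \ref{Thm3.1}, three properties of a convex body $K$ are equivalent:\\[1mm]
$\bullet$ $K$ is the limit of a sequence of polytopes on which $\eta_r$ is bounded,\\[1mm]
$\bullet$ $\Ha^r(\ext_rK)<\infty$,\\[1mm]
$\bullet$ $K$ is faceted and $\sum_{i\in I}V_r(F_i)<\infty$.

\vspace{2mm}

Theorem \ref{Thm3.2}, in turn, rests on a statement in which only facets occur.

\begin{theorem}\label{Thm3.3}
Let $1\le r\le n-2$ and $0<\theta\le 1$. Let $K\subset\Rn$ be a faceted convex body with $\sum_{i\in I}V_r(F_i)^\theta<\infty$. Then there are finite sets $J_1\subset J_2\subset\dots$ with union $I$ such that the sets $P_j:=P_{J_j}$ are polytopes with intersection $K$ and
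\begin{equation}\label{3.3}
\lim_{j\to\infty}\sum_{i\in J_j}\big(V_r(P_j\cap H_i)-V_r(F_i)\big)^\theta=0.
\end{equation}
\end{theorem}

Proposition \ref{Prop1} is proved in the next section, Theorem \ref{Thm3.3} in Sections \ref{sec5} and \ref{sec6}, and Theorem \ref{Thm3.2} in Section \ref{sec7}.

\section{Skeletons of Finite Measure}\label{sec4}

In this section we prove Proposition \ref{Prop1}. It belongs to the circle of ideas of \cite{Bur80} and \cite{DL80}, but we give a direct proof of what we need.

Let $\eta_r(K)<\infty$ and $L\in G(n,k)$. The projection to $L^\perp$ has Lipschitz constant one, and $\ext_rK$ is a Borel set. By \cite[2.10.11]{Fed69},
\begin{equation}\label{4.1}
\int_{L^\perp}\card\big((L+y)\cap\ext_rK\big)\,\Ha^r(\D y)\le\eta_r(K).
\end{equation}
Together with (\ref{2.4}) this shows that $K\cap(L+y)$ is a polytope or empty, for almost all $y\in L^\perp$.

\vspace{2mm}

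\noindent{\em Proof of} (a). Let $(e_1,\dots,e_n)$ be an orthonormal basis. Let $L$ be spanned by $k$ of the basis vectors, one of which is $e_a$, and let $\pi_a$ be the orthogonal projection to $e_a^\perp$. Denote by $N_L$ the set of all $x\in K$ which are not the centre of a $(k-1)$-dimensional ball in $K\cap(L+x)$. This is a $G_\delta$ set, so $\pi_aN_L$ is analytic and hence measurable.

For almost all $y\in L^\perp$, the set
$$ N_L\cap(L+y)=\ext_{k-2}(K\cap(L+y))$$
is a finite union of polytopes of dimension at most $k-2$. Its image under $\pi_a$ is the intersection of $\pi_aN_L$ with the $(k-1)$-flat $\pi_aL+y$. Fubini's theorem gives $\Ha^{n-1}(\pi_aN_L)=0$. Over the relative interior of $\pi_aK$, the boundary of $K$ consists of the graphs of two locally Lipschitz functions. Therefore, the set
$$ N_{L,a}:=\{x\in N_L\cap\bd K:\pi_ax\in{\rm relint}\,\pi_aK\}$$
has $\Ha^{n-1}$ measure zero.

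Now let $x\in\bd K$ be a point which lies in no facet and at which $K$ has a unique supporting hyperplane, with normal vector $u$. The linear subspace $W$ parallel to the affine hull of $F_x$ satisfies $W\subset u^\perp$ and $\dim W\le n-2$. Choose $e_a\notin u^\perp$, then $e_b\notin W+\R e_a$, and then a subspace $L$ as above which contains $e_a$ and $e_b$. Since $W$ meets the span of $e_a,e_b$ only in $o$, we have $\dim(W\cap L)\le k-2$, and thus $x\in N_L$. No supporting hyperplane of $K$ at $x$ is parallel to $e_a$, so $x\in N_{L,a}$.

There are only finitely many pairs $(L,a)$, and $\Ha^{n-1}$-almost every boundary point of $K$ has a unique supporting hyperplane (\cite[Sec.~2.2]{Sch14}). Hence $K$ is faceted. \qed

\vspace{2mm}

\noindent{\em Proof of} (b). Here $k\in\{2,3\}$. Almost every $L\in G(n,k)$ is parallel to none of the hyperplanes $H_i$; we fix such a subspace. For almost all $y\in L^\perp$, the flat $E=L+y$ has two properties: $K\cap E$ is a polytope or empty, and $E$ meets the relative interior of each facet $F_i$ that it meets.

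If such a flat meets $F_i$, it crosses $H_i$ at a relatively interior point of $F_i$ and so meets $\inter K$. Then $E\cap F_i$ is a facet of the $k$-polytope $K\cap E$. Different indices yield different facets, because the relative interior of $F_i$ meets no other facet of $K$. From the remark after (\ref{2.6}) and from (\ref{2.4}) we get
$$ \card\{i\in I:E\cap F_i\not=\emptyset\}\le 2\card\ext_0(K\cap E)\le 2\card(E\cap\ext_rK).$$
Integration over $y$ and (\ref{4.1}) yield $\sum_{i\in I}\Ha^r(F_i|L^\perp)\le 2\eta_r(K)$. The assertion follows from (\ref{2.2}). \qed

\section{Weighing the Visible Facets}\label{sec5}

Throughout this and the next section, $K$ and $\theta$ are as in Theorem \ref{Thm3.3}.

\begin{lemma}\label{Lem1}
We have $K=\bigcap_{i\in I}H_i^-$, and there is a finite set $J_0\subset I$ for which $P_{J_0}$ is bounded.
\end{lemma}

\begin{proof}
Let $x\notin K$. The set $\bd K\cap\inter\conv(K\cup\{x\})$ is nonempty and open in $\bd K$. Since $K$ is faceted, this set meets some facet $F_i$. Thus $H_i$ meets the interior of $\conv(K\cup\{x\})$, which is possible only if $x\notin H_i^-$. This proves the first assertion.

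Now take a ball containing $K$ in its interior. Its boundary is covered by the open sets $\Rn\setminus H_i^-$, and hence by those with $i$ in a finite set $J_0$. The convex set $P_{J_0}$ lies in that ball.
\end{proof}

We fix $J_0$ and write $P_0:=P_{J_0}$. After a translation, there are $\rho,R>0$ with
$$ \rho B^n\subset K\subset P_0\subset RB^n.$$
Then $H_i^-=\{x\in\Rn:\langle x,u_i\rangle\le 1\}$ with $\|u_i\|\le 1/\rho$. By $C$ we denote constants, possibly different at each occurrence, which depend only on $n,r,\theta,\rho,R$.

We give the facet $F_i$ the weight
$$ a_i:=V_r(F_i)^\theta>0$$
and define
$$ v(x):=\sum_{i\in I}a_i\,{\bf 1}\{x\notin H_i^-\},\qquad x\in\Rn.$$
Thus $v(x)$ is the total weight of the facets visible from $x$. The function $v$ is bounded and lower semicontinuous, and it vanishes on $K$. For $i\in I$ and $t\ge 0$, the set
$$ D_i(t):=\{x\in H_i\cap P_0:v(x)\le t\}$$
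is therefore compact and contains $F_i$. It need not be convex, but even its convex hull is small.

\begin{lemma}\label{Lem2}
For all $i\in I$ and $t\ge 0$,
$$ V_r(\conv D_i(t))\le C\,(t+a_i)^{1/\theta}.$$
\end{lemma}

\begin{proof}
First we show that
\begin{equation}\label{5.1}
V_r(H_i\cap P_0\cap\pos F_l)\le C\,V_r(F_l)\quad\mbox{for all }l\in I.
\end{equation}
Let $S$ be an $r$-simplex with vertices $x_0,\dots,x_r$ in the compact convex set on the left side. Then $x_m=g_mx_m'$ with $x'_m\in F_l$ and $0<g_m=\langle x_m,u_l\rangle\le R/\rho$. With $S':=\conv\{x_0',\dots,x_r'\}$ we have
$$ \Ha^{r+1}(\conv(S\cup\{o\}))=g_0\cdots g_r\,\Ha^{r+1}(\conv(S'\cup\{o\})).$$
The first pyramid has height at least $\rho$, since $S\subset H_i$, and the second has height at most $R$. Hence
$$ \Ha^r(S)\le(R/\rho)^{r+2}\,\Ha^r(S')\le(R/\rho)^{r+2}\,V_r(F_l),$$
and (\ref{5.1}) follows from (\ref{2.8}).

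Let $\Delta$ be an $(n-1)$-simplex of maximal volume with vertices $z_1,\dots,z_n\in D_i(t)$. By (\ref{2.7}),
\begin{equation}\label{5.2}
V_r(\conv D_i(t))\le(n-1)^r\,V_r(\Delta).
\end{equation}
Let $\Lambda$ consist of $i$ and of all $l\in I$ with $\Delta\not\subset H_l^-$. For each index of the latter kind, some vertex $z_m$ lies outside $H_l^-$. Therefore,
\begin{equation}\label{5.3}
\sum_{l\in\Lambda}a_l\le a_i+v(z_1)+\dots+v(z_n)\le a_i+nt.
\end{equation}

Put $M_l:=\Delta\cap\pos F_l$ for $l\in I$. Since $K$ is faceted, the cones $\pos F_l$ cover $\Rn$ up to a set of Lebesgue measure zero. As $o\notin H_i$, the sets $M_l$, $l\in I$, cover $\Ha^{n-1}$-almost all of $\Delta$. Here the indices $l\in\Lambda$ suffice. Indeed, let $x\in M_l$ with $l\notin\Lambda$. Then $x=gx'$ with $x'\in F_l$ and $0<g=\langle x,u_l\rangle\le 1$. The point $x\in H_i$ is not interior to $K$, so $g=1$. Hence $x\in K\cap H_i=F_i$, and thus $x\in M_i$.

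We claim that
\begin{equation}\label{5.4}
\Ha^r(\Delta|L^\perp)\le\sum_{l\in\Lambda}\Ha^r(M_l|L^\perp)
\end{equation}
whenever $L\in G(n,k)$ is not parallel to $H_i$. In this case, the projection maps $H_i$ affinely onto $L^\perp$. The fibre over each relatively interior point of $\Delta|L^\perp$ meets $\Delta$ in a set of positive $\Ha^{k-1}$ measure. If the sets $M_l|L^\perp$, $l\in\Lambda$, left a part of $\Delta|L^\perp$ of positive measure uncovered, then by Fubini's theorem the sets $M_l$, $l\in\Lambda$, would leave a part of $\Delta$ of positive $\Ha^{n-1}$ measure uncovered. This proves (\ref{5.4}).

We integrate (\ref{5.4}) over $L$ and use (\ref{2.2}), (\ref{5.1}) and $1/\theta\ge 1$, to get
$$ V_r(\Delta)\le\sum_{l\in\Lambda}V_r(M_l)\le C\sum_{l\in\Lambda}a_l^{1/\theta}\le C\Big(\sum_{l\in\Lambda}a_l\Big)^{1/\theta}.$$
Now (\ref{5.2}) and (\ref{5.3}) give the assertion.
\end{proof}

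\section{Random Facet Polytopes}\label{sec6}

Let $\xi_i$, $i\in I$, be independent random variables, where $\xi_i$ is exponentially distributed with rate $a_i$. For $\lambda>0$ we define
$$ X_\lambda:=\{i\in I:\xi_i\le\lambda\},\qquad Q_\lambda:=P_0\cap\bigcap_{i\in X_\lambda}H_i^-.$$
Then
\begin{equation}\label{6.1}
\bP(i\in X_\lambda)=1-e^{-\lambda a_i}\le\min\{1,\lambda a_i\}.
\end{equation}
Since $\sum_{i\in I}a_i<\infty$, almost surely all the sets $X_\lambda$ are finite, and they increase to $I$ as $\lambda\to\infty$. Thus the sets $Q_\lambda$ are facet polytopes, and by Lemma \ref{Lem1} they decrease to $K$. There are only countably many finite subsets of $I$, so no questions of measurability arise.

The proof of the next lemma is the sampling argument of Clarkson \cite{Cla95} and of G\"artner and Welzl \cite{GW01}, written for independent weighted choices. A closely related estimate in the dual setting of random convex hulls is due to Hayakawa, Lyons and Oberhauser \cite{HLO23}.

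\begin{lemma}\label{Lem3}
Let $A\subset\Rn$ be a nonempty compact convex set, let $t>0$, and suppose that $v\ge t$ on $A$. Then, for all $\lambda>0$ and $N\in\N$,
$$ \bP(A\cap Q_\lambda\not=\emptyset)\le\left(\frac{N(n+1)}{\lambda t}\right)^N.$$
\end{lemma}

\begin{proof}
Call a finite set $J\subset I$ {\em feasible} if $A\cap P_J\not=\emptyset$, where $P_\emptyset:=\Rn$. For feasible $J$, let $x(J)$ be the unique point of smallest norm in $A\cap P_J$. For any finite $J$, call $i\in J$ {\em essential} for $J$ if $J\setminus\{i\}$ is feasible and $x(J\setminus\{i\})\notin H_i^-$.

We show that at most $n+1$ indices are essential for $J$. Put
$$ A':=\left\{\begin{array}{ll}\{x\in A:\|x\|<\|x(J)\|\}&\mbox{if $J$ is feasible},\\[1mm] A&\mbox{otherwise}.\end{array}\right.$$
The set $A'$ is convex and disjoint from $P_J$. By Helly's theorem, there is $J'\subset J$ with at most $n+1$ elements such that $A'\cap P_{J'}=\emptyset$. Let $i\in J\setminus J'$, and suppose that $J\setminus\{i\}$ is feasible. The point $y:=x(J\setminus\{i\})$ lies in $A\cap P_{J'}$ and hence not in $A'$. It follows that $J$ is feasible and that $\|y\|\ge\|x(J)\|$. Since $x(J)\in A\cap P_{J\setminus\{i\}}$, uniqueness gives $y=x(J)\in H_i^-$. So $i$ is not essential.

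Write $X:=X_\lambda$. Let $B_i$ be the event that $X\setminus\{i\}$ is feasible and $x(X\setminus\{i\})\notin H_i^-$. It is independent of $\xi_i$, and
$$ \{i\notin X\}\cap B_i=\{X\mbox{ is feasible and }x(X)\notin H_i^-\}.$$
Taking the expected number of essential indices of $X$, we obtain
\begin{align*}
n+1&\ge\sum_{i\in I}\bP(i\in X)\,\bP(B_i)=\sum_{i\in I}\big(e^{\lambda a_i}-1\big)\,\bP(\{i\notin X\}\cap B_i)\\
&\ge\lambda\sum_{i\in I}a_i\,\bP\big(X\mbox{ is feasible and }x(X)\notin H_i^-\big)\\
&=\lambda\,\bE\big[{\bf 1}\{X\mbox{ is feasible}\}\,v(x(X))\big]\ge\lambda t\,\bP(X\mbox{ is feasible}).
\end{align*}

This holds for every $\lambda>0$. Now $X_\lambda$ has the same distribution as the union of $N$ independent copies of $X_{\lambda/N}$, and the union can be feasible only if each copy is feasible. Hence
$$ \bP(X_\lambda\mbox{ is feasible})\le\bP(X_{\lambda/N}\mbox{ is feasible})^N\le\left(\frac{N(n+1)}{\lambda t}\right)^N.$$
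Finally, $A\cap Q_\lambda\not=\emptyset$ implies that $X_\lambda$ is feasible.
\end{proof}

\begin{lemma}\label{Lem4}
For all $i\in I$ and $\lambda>0$,
$$ \bE\,V_r(Q_\lambda\cap H_i)\le C\,(a_i+\lambda^{-1})^{1/\theta}.$$
\end{lemma}

\begin{proof}
Let $N$ be the smallest integer greater than $1/\theta$, and put $t_m:=2^m/\lambda$ for $m=0,1,\dots$. Let $E\in A(n,k)$ be such that $A:=E\cap H_i\cap P_0$ is not empty. Since $v$ is bounded, there is a smallest $m$ for which $E$ meets $D_i(t_m)$. If $m\ge 1$, then $v>t_{m-1}$ on $A$, and Lemma \ref{Lem3} gives
$$ \bP(E\cap Q_\lambda\cap H_i\not=\emptyset)\le C\,2^{-mN}.$$
With $C\ge 1$, this is also true if $m=0$. Thus, for every $E\in A(n,k)$,
$$ \bP(E\cap Q_\lambda\cap H_i\not=\emptyset)\le C\sum_{m=0}^\infty 2^{-mN}\,{\bf 1}\{E\cap\conv D_i(t_m)\not=\emptyset\}.$$
We integrate with respect to $\mu$. By (\ref{2.3}) and Lemma \ref{Lem2},
$$ \bE\,V_r(Q_\lambda\cap H_i)\le C\sum_{m=0}^\infty 2^{-mN}(t_m+a_i)^{1/\theta}\le C\,(a_i+\lambda^{-1})^{1/\theta}\sum_{m=0}^\infty 2^{-m(N-1/\theta)},$$
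and the last series converges.
\end{proof}

\noindent{\em Proof of Theorem} \ref{Thm3.3}. Consider the nonnegative random variables
$$ Y_i(\lambda):={\bf 1}\{i\in J_0\cup X_\lambda\}\,\big(V_r(Q_\lambda\cap H_i)-V_r(F_i)\big)^\theta.$$
For fixed $i$, the sets $Q_\lambda\cap H_i$ decrease almost surely to $K\cap H_i=F_i$. Moreover, $Y_i(\lambda)\le V_r(P_0)^\theta$. Hence
\begin{equation}\label{6.2}
\lim_{\lambda\to\infty}\bE\,Y_i(\lambda)=0\quad\mbox{for each }i\in I.
\end{equation}

Because $H_i\subset H_i^-$, the set $Q_\lambda\cap H_i$ does not depend on $\xi_i$. For $i\notin J_0$, independence, (\ref{6.1}), Jensen's inequality and Lemma \ref{Lem4} therefore yield
\begin{equation}\label{6.3}
\bE\,Y_i(\lambda)\le\bP(i\in X_\lambda)\,\big(\bE\,V_r(Q_\lambda\cap H_i)\big)^\theta\le C\min\{1,\lambda a_i\}\,(a_i+\lambda^{-1})\le 2C a_i.
\end{equation}
This bound is summable over $i$ and does not depend on $\lambda$. Since $J_0$ is finite, (\ref{6.2}), (\ref{6.3}) and dominated convergence show that
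$$ \lim_{\lambda\to\infty}\bE\sum_{i\in I}Y_i(\lambda)=0.$$
So there is an increasing sequence $\lambda_j\to\infty$ along which $\sum_{i\in I}Y_i(\lambda_j)\to 0$ almost surely. For almost every realization, the sets $J_j:=J_0\cup X_{\lambda_j}$ have all the required properties. \qed

\section{Completing the Proof of Theorem \ref{Thm3.2}}\label{sec7}

Let $K$ satisfy the assumptions of Theorem \ref{Thm3.2}, so that $q=\lfloor k/2\rfloor\ge 1$. Let $J_j$ and $P_j$ be given by Theorem \ref{Thm3.3} with $\theta=1/q$. For $E\in A(n,k)$ we put
$$ I(E):=\{i\in I:E\cap F_i\not=\emptyset\},\qquad I_j(E):=\{i\in J_j:E\cap P_j\cap H_i\not=\emptyset\}$$
and $d_j(E):=\card(I_j(E)\,\triangle\,I(E))$. Then
$$ \card I(\cdot)=\sum_{i\in I}{\bf 1}_{[F_i]},\qquad d_j=\sum_{i\in J_j}{\bf 1}_{[P_j\cap H_i]\setminus[F_i]}+\sum_{i\in I\setminus J_j}{\bf 1}_{[F_i]}.$$
Let $\|\cdot\|_q$ be the norm of $L^q(\mu)$. Minkowski's inequality and (\ref{2.3}) give
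\begin{align*}
\|\card I(\cdot)\|_q&\le\sum_{i\in I}V_r(F_i)^{1/q}<\infty,\\
\|d_j\|_q&\le\sum_{i\in J_j}\big(V_r(P_j\cap H_i)-V_r(F_i)\big)^{1/q}+\sum_{i\in I\setminus J_j}V_r(F_i)^{1/q}.
\end{align*}
By (\ref{3.3}) and (\ref{3.2}), we have $\|d_j\|_q\to 0$. Passing to a subsequence, we may assume that $\sum_j\|d_j\|_q<\infty$. Then
$$ g:=\card I(\cdot)+\sum_{j=1}^\infty d_j$$
belongs to $L^q(\mu)$, and $\card I_j(E)\le g(E)$ for all $j$ and $E$.

Next we note that
\begin{equation}\label{7.1}
P_j\cap E=E\cap\bigcap_{i\in I_j(E)}H_i^-\qquad\mbox{if }P_j\cap E\not=\emptyset.
\end{equation}
To see this, let $x\in P_j\cap E$ and $y\in E\setminus P_j$. The last point of $P_j$ on the segment from $x$ to $y$ lies in some hyperplane $H_i$, $i\in J_j$, with $y\notin H_i^-$. This index belongs to $I_j(E)$, so $y$ is not in the right side of (\ref{7.1}). The other inclusion is trivial.

From (\ref{7.1}) we draw two conclusions. First, by (\ref{2.6}),
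\begin{equation}\label{7.2}
\card\ext_0(P_j\cap E)\le c_k\,g(E)^q\quad\mbox{for all $j$ and $E$},
\end{equation}
and the right side is $\mu$-integrable. Second, for almost every $E$,
\begin{equation}\label{7.3}
P_j\cap E=K\cap E\quad\mbox{for all sufficiently large }j.
\end{equation}
If $K\cap E=\emptyset$, this follows from compactness. Suppose that $K\cap E\not=\emptyset$ and $g(E)<\infty$. Then the integers $d_j(E)$ vanish for large $j$, that is, $I_j(E)=I(E)$. By (\ref{7.1}), the decreasing sequence $(P_j\cap E)_{j\in\N}$ is eventually constant, and its intersection is $K\cap E$. This proves (\ref{7.3}).

Formula (\ref{2.5}) with $M=P=P_j$ and (\ref{7.2}) show that $\eta_r(P_j)\le c_k\|g\|_q^q$. By Theorem \ref{Thm2.1},
\begin{equation}\label{7.4}
\eta_r(K)\le\liminf_{j\to\infty}\eta_r(P_j)<\infty.
\end{equation}
By (\ref{2.1}), we have $\ext_rP_j\setminus\ext_rK=\ext_rP_j\setminus K$. We subtract (\ref{2.5}) with $M=K$ from (\ref{2.5}) with $M=P_j$ and obtain
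$$ \varepsilon_j:=\Ha^r(\ext_rP_j\setminus\ext_rK)=\int_{A(n,k)}\card\big(\ext_0(P_j\cap E)\setminus K\big)\,\mu(\D E).$$
It follows from (\ref{7.2}), (\ref{7.3}) and dominated convergence that $\varepsilon_j\to 0$. Finally,
$$ 0\le\Ha^r(\ext_rK\setminus\ext_rP_j)=\eta_r(K)-\eta_r(P_j)+\varepsilon_j,$$
and by (\ref{7.4}) the upper limit of the right side is at most zero. This proves (\ref{3.1}). In particular, $\eta_r(P_j)\to\eta_r(K)$, so that $\zeta_r(K)\le\eta_r(K)$, and the reverse inequality is contained in Theorem \ref{Thm2.1}. Thus Theorem \ref{Thm3.2} is proved, and with it Theorem \ref{Thm3.1}. \qed

\vspace{3mm}

The restriction $n-r\le 3$ in Theorem \ref{Thm3.1} was used only to compare the numbers of vertices and facets of the sections, in both directions, up to constant factors. Cyclic polytopes and their duals show that neither comparison is available for sections of dimension four or more. For this reason, our argument does not decide (\ref{1.1}) for $1\le r\le n-4$.

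\end{document}
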